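\documentclass[11pt,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cx}{\mathbb{X}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gs}{\mathcal{G}^{\eta}_0(\beta,\gamma)}
\newcommand{\cb}{C^{\eta}_{\mathrm{b}}}
\newcommand{\ls}{\lesssim}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Stopping Time Proof of the Atomic Characterization
of Weak Hardy Spaces on Spaces of Homogeneous Type
\footnotetext{2020 {\it Mathematics Subject Classification}.
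Primary 42B30; Secondary 42B25, 42B35, 41A15, 30L99.\endgraf
{\it Key words and phrases.} weak Hardy space, atom, spline, stopping time,
ball quasi-Banach function space, space of homogeneous type.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a ball quasi-Banach function space over a space $\cx$ of homogeneous
type. Sun, Yang, and Yuan characterized the weak Hardy space $WH_X(\cx)$ by
atoms. We give a short proof of both halves of their theorem, for the whole
range of parameters. The averages of a distribution against the splines of
Auscher and Hyt\"onen satisfy an exact martingale identity, so that bounded
atoms can be obtained by stopping, and their size follows from an induction on
the number of generations. No Whitney covering, estimate of bad parts, or
preliminary regularization of the distribution is needed. As an application,
the real interpolation theorem between $H_X(\cx)$ and $L^\infty(\cx)$ is
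recovered with one hypothesis fewer.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hardy spaces $H^p(\mathbb{R}^n)$ of Fefferman and Stein \cite{fs72} were
decomposed into atoms by Coifman \cite{c74} and Latter \cite{l78}. Their weak
versions arise in real interpolation \cite{frs74}, and an atomic description of
weak $H^1$ is due to Fefferman and Soria \cite{fs86}. Sawano et al.\
\cite{shyy17} replaced $L^p$ by a ball quasi-Banach function space $X$, and
Zhang et al.\ \cite{zyyw21} treated the corresponding weak spaces.

On the spaces of homogeneous type of Coifman and Weiss \cite{cw71}, the passage
from the grand maximal function to atoms was carried out, in growing
generality, by Mac\'ias and Segovia \cite{ms79}, Grafakos et al.\ \cite{gly08},
and He et al.\ \cite{hhllyy}; see \cite{zhy20,zayyy} for Hardy--Lorentz spaces
and \cite{yhyy} for $H_X(\cx)$. Sun, Yang, and Yuan \cite{syy} introduced
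$WH_X(\cx)$. Their central result \cite[Theorems 5.2 and 5.5]{syy} says that its
elements are exactly the sums $f=\sum_{i\in\zz}\sum_jh_{i,j}$ in which $h_{i,j}$
has integral zero and size $2^i$ on a ball $B_{i,j}$, the balls of each level
$i$ have bounded overlap, and
$$\sup_{i\in\zz}2^i\Big\|\sum_j\one_{B_{i,j}}\Big\|_X<\infty.$$

The hard half is the decomposition, for which two methods are in common use. The
first, followed in \cite{syy}, subtracts Calder\'on--Zygmund decompositions at
consecutive heights. In \cite{syy} one regularizes $f$, changes the metric to
make the level sets open, builds Whitney partitions of unity, estimates the
maximal functions of the bad parts, corrects the means where two levels
interact, and removes the regularization by a diagonal argument. The second
method, due to Calder\'on \cite{c77} and developed by Wilson \cite{w85} and Dekel
et al.\ \cite{dkkp1,dkkp2}, groups the terms of a reproducing formula according
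to the level sets of a maximal function. The formulae in those articles come from
convolutions or from the functional calculus of an operator. Moreover, the
bounded atoms of \cite{dkkp1} require a case analysis near the boundaries of the
level sets, and then a Whitney covering. For martingales all this is
unnecessary: atoms are differences of stopped martingales, an idea that goes back
to Herz \cite{h74}; see also \cite{w94}.

In this article we show that the martingale argument works directly on $\cx$.
Auscher and Hyt\"onen \cite{ah13} constructed, at every scale, a H\"older
partition of unity $\{s_Q\}$ whose members refine into those of the next scale,
$s_Q=\sum_Rp(Q,R)s_R$, with $p(Q,R)\ge0$. Hence, for any distribution $f$, the
average $f_Q:=\pr f{s_Q}/\int s_Q\,d\mu$ is a convex combination of the averages
$f_R$. Start from $f_Ts_T$, and keep replacing $f_Qs_Q$ by
$\sum_Rp(Q,R)f_Rs_R$ as long as the grand maximal function is at most $\lambda$
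somewhere near the support of $s_Q$. The integral never changes, and the function
stays bounded by $C\lambda s_T$. Its difference from $f_Ts_T$ is therefore a
multiple of a bounded atom.

Grouping by level sets and stopping are the ideas of Calder\'on and Herz just
mentioned. Analogies between splines and martingales have also been developed for
orthogonal spline projections on an interval, including results on $H^1$; see
\cite{gkkp,p18}. Our contribution is the use of the positive refinement relation
to make the stopping argument exact for distributions on $\cx$. The existence of
the splines is a geometric fact that involves neither a measure nor a function
space. It is already presupposed in \cite{syy}, whose regularity exponent $\eta$
is that of the splines. Apart from it, we quote only standard facts, and no
result of \cite{syy} is used.

Section \ref{s2} contains the definitions and the properties of the splines, and
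Section \ref{s3} the two hypotheses on $X$. Section \ref{s4} proves the
reconstruction (Theorem \ref{thr}) and the decomposition (Theorem \ref{thd}).
Section \ref{s5} deduces the real interpolation theorem. The results of \cite{syy}
on other maximal functions and on Calder\'on--Zygmund operators do not depend on
the atomic characterization of $WH_X(\cx)$, and we do not revisit them.

We close with notation. By $a\ls b$ we mean $a\le Cb$, with $C$ depending only on
the spaces and the fixed parameters, and $a\sim b$ means $a\ls b\ls a$. The ball
$\lambda B$ is concentric with $B$ and has $\lambda$ times its radius. We write
$\one_E$ for the indicator of $E$, $E^\complement$ for its complement, and $p'$
for the exponent conjugate to $p$. Pairings are bilinear, and
$\pr g\phi:=\int g\phi\,d\mu$ when $g$ is a function.

\section{Preliminaries}\label{s2}

The setting is that of \cite{syy}. Subsection \ref{s21} concerns the underlying
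space, and Subsection \ref{s22} the function spaces.

\subsection{Spaces of Homogeneous Type and Splines}\label{s21}

Let $d$ be a symmetric quasi-metric on $\cx$, with
$d(x,z)\le A_0[d(x,y)+d(y,z)]$, and let $\mu$ be a Borel regular measure. The balls
$B(x,r):=\{y:\ d(x,y)<r\}$ are assumed to be open, to have finite positive measure,
and to satisfy
\begin{equation}\label{doub}
\mu(\lambda B)\le C_{(\mu)}\lambda^\omega\mu(B),\qquad\lambda\ge1.
\end{equation}
We assume that $\cx$ is unbounded, so that $\mu(\cx)=\infty$
\cite[Lemma 8.1]{ah13}. Put $V_r(x):=\mu(B(x,r))$ and $V(x,y):=V_{d(x,y)}(x)$.
The uncentered Hardy--Littlewood maximal operator $\cm$ is of weak type $(q,q)$
for every $q\in[1,\infty)$; see \cite{cw71}.

The next lemma is contained in \cite[Theorem 3.1]{ah13}.

\begin{lemma}\label{lsp}
There are constants $\delta\in(0,(2A_0)^{-1}]$, $\eta,c_1\in(0,1]$, and $C_1>0$,
disjoint countable index sets $\cd_k$, $k\in\zz$, and, for each $Q\in\cd_k$, a ball
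$B_Q=B(z_Q,r_Q)$ of radius $r_Q=C_1\delta^k$ and a function $s_Q$ such that
\begin{enumerate}
\item[\rm(i)] $\one_{c_1B_Q}\le s_Q\le\one_{B_Q}$ and $\sum_{Q\in\cd_k}s_Q=1$;
\item[\rm(ii)] $|s_Q(y)-s_Q(y')|\ls[d(y,y')/\delta^k]^\eta$ for all $y,y'\in\cx$;
\item[\rm(iii)] $s_Q$ is a finite linear combination of the $s_R$ with $R\in\cd_{k+1}$.
\end{enumerate}
\end{lemma}

This $\eta$ is the exponent of \cite{syy}; see the paragraph after Definition 2.3
there. If $d$ is a metric, it can be taken arbitrarily close to $1$ \cite{ht14}.

Write $k(Q):=k$ for the \emph{generation} of $Q\in\cd_k$. By (i), the balls
$c_1B_Q$ of one generation are disjoint. Thus, by \eqref{doub}, the balls $B_Q$ of
one generation have uniformly bounded overlap, and only finitely many of them meet
a given bounded set. It follows that any $\psi=\sum_{Q\in\cd_k}t_Qs_Q$ with
$|t_Q|\le1$ satisfies
\begin{equation}\label{hold}
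|\psi|\le1\quad\text{and}\quad
|\psi(y)-\psi(y')|\ls[d(y,y')/\delta^k]^\alpha\quad\text{for }\alpha\in(0,\eta].
\end{equation}
Define
$$p(T,Q):=s_T(z_Q)\ \text{ if }k(T)\le k(Q),\qquad p(T,Q):=0\ \text{ otherwise}.$$
By (i), $p$ is the identity matrix on each generation. Iterating (iii) and
evaluating at the centers, we get, for $k(T)\le n\le k(Q)$,
\begin{equation}\label{ref}
s_T=\sum_{R\in\cd_n}p(T,R)s_R,\qquad
p(T,Q)=\sum_{R\in\cd_n}p(T,R)p(R,Q),\qquad
\sum_{R\in\cd_n}p(R,Q)=1.
\end{equation}
We call $R$ a \emph{child} of $T$ if $k(R)=k(T)+1$ and $p(T,R)>0$; an index may be a
child of several others. Note that
\begin{equation}\label{nest}
p(T,Q)>0\quad\Longrightarrow\quad
s_Q=0\text{ outside }B_T\quad\text{and}\quad2A_0B_Q\subset2A_0B_T.
\end{equation}
Indeed, $p(T,Q)s_Q\le s_T$ and, unless $Q=T$, we have $z_Q\in B_T$ and
$2A_0r_Q\le r_T$.

We turn to test functions. Put
$$G_{r,\gamma}(x,y):=\frac1{V_r(x)+V(x,y)}\left[\frac r{r+d(x,y)}\right]^\gamma.$$
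A pair $(y,y')$ is \emph{admissible} for $(x,r)$ if
$d(y,y')\le(2A_0)^{-1}[r+d(x,y)]$. In that case $r+d(x,y')\sim r+d(x,y)$.

\begin{definition}
Let $\beta,\gamma\in(0,\eta]$. The norm of $\phi$ in $\cg(x,r,\beta,\gamma)$ is the
least $C$ such that, for all pairs $(y,y')$ admissible for $(x,r)$,
$$|\phi(y)|\le CG_{r,\gamma}(x,y)\quad\text{and}\quad
|\phi(y)-\phi(y')|\le C\left[\frac{d(y,y')}{r+d(x,y)}\right]^\beta G_{r,\gamma}(x,y).$$
\end{definition}

All choices of $(x,r)$ give the same Banach space, with equivalent norms. Fix
$x_0\in\cx$ and write $\cg(\beta,\gamma):=\cg(x_0,1,\beta,\gamma)$. For
$\beta,\gamma\in(0,\eta)$, let $\gs$ be the closure of $\cg(\eta,\eta)$ in
$\cg(\beta,\gamma)$. A \emph{distribution} is an element $f$ of the dual $(\gs)'$,
which carries the weak-$*$ topology. Its \emph{grand maximal function} is
$$f^*(x):=\sup\left\{|\pr f\phi|:\ \phi\in\gs,\
\|\phi\|_{\cg(x,r,\beta,\gamma)}\le1\text{ for some }r>0\right\}.$$
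Summing over the dyadic annuli around $x$ shows that $g^*\ls\cm g$ for
$g\in L^q(\cx)$, $q\in[1,\infty]$.

Let $\cb$ be the space of $\eta$-H\"older functions with bounded support. Part (ii)
below is the cutoff argument of \cite[Proposition 2.7]{syy}.

\begin{lemma}\label{ltest}
{\rm(i)} Let $\beta,\gamma\in(0,\eta]$ and $K\ge1$. If $|\psi|\le K\one_{B(x,Kr)}$
and $|\psi(y)-\psi(y')|\le K[d(y,y')/r]^\beta$ for all $y,y'$, then
$\|\psi\|_{\cg(x,r,\beta,\gamma)}\le C_KV_r(x)$.

{\rm(ii)} If $\beta,\gamma\in(0,\eta)$, then $\cb$ is a dense subspace of $\gs$.
\end{lemma}

\begin{proof}
For an admissible pair, $\psi(y)=\psi(y')=0$ unless $r+d(x,y)\sim r$, and then
$G_{r,\gamma}(x,y)\sim1/V_r(x)$, with constants depending on $K$. This gives (i),
and hence $\cb\subset\cg(\eta,\eta)$.

For (ii), let $\|\phi\|_{\cg(\eta,\eta)}\le1$ and $\rho:=\delta^k\ge1$. Let $\chi$
be the sum of those $s_Q$, $Q\in\cd_k$, for which $B_Q$ meets $B(x_0,\rho)$. Then
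$\one_{B(x_0,\rho)}\le\chi\le\one_{B(x_0,C\rho)}$ and $\chi\phi\in\cb$. Let $(y,y')$
be admissible for $(x_0,1)$, and put $D:=1+d(x_0,y)$. Since $\chi(y)=\chi(y')=0$
unless $D\ls\rho$, \eqref{hold} gives $|\chi(y)-\chi(y')|\ls[d(y,y')/D]^\eta$. Thus
$\psi:=(1-\chi)\phi$ has $\|\psi\|_{\cg(\eta,\eta)}\ls1$. Moreover,
$\psi(y)=\psi(y')=0$ unless $D\gtrsim\rho$, while
$G_{1,\eta}(x_0,y)=D^{\gamma-\eta}G_{1,\gamma}(x_0,y)$. Therefore
$\|\psi\|_{\cg(\beta,\gamma)}\ls\rho^{\gamma-\eta}$, which tends to $0$ as
$k\to-\infty$.
\end{proof}

\subsection{Ball Quasi-Banach Function Spaces and Weak Hardy Spaces}\label{s22}

\begin{definition}
A \emph{ball quasi-Banach function space} $X$ consists of the measurable functions
on which a given $[0,\infty]$-valued quasi-norm is finite. It is required that
$\|g\|_X=0$ exactly when $g=0$ a.e., that $|g|\le|h|$ a.e.\ imply
$\|g\|_X\le\|h\|_X$, that $0\le g_n\uparrow g$ a.e.\ imply
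$\|g_n\|_X\uparrow\|g\|_X$, and that $\one_B\in X$ for all balls $B$. It is a
\emph{ball Banach function space} if, in addition, $\|\cdot\|_X$ is a norm and
$\int_B|g|\,d\mu\le C_B\|g\|_X$ for all $B$ and $g$.
\end{definition}

For $\tau>0$, the \emph{convexification} $X^\tau$ is the ball quasi-Banach function
space with $\|g\|_{X^\tau}:=\||g|^\tau\|_X^{1/\tau}$. We need two classical facts.
The Aoki--Rolewicz theorem \cite[Exercise 1.4.6]{g14} and monotone convergence give
a $\nu\in(0,1]$, depending on $X$ and $\tau$, such that
\begin{equation}\label{ar}
\Big\|\sum_n|g_n|\Big\|_{X^\tau}^\nu\ls\sum_n\|g_n\|_{X^\tau}^\nu.
\end{equation}
Next, let $Y$ be a ball Banach function space, and $Y'$ its \emph{associate space},
normed by $\|g\|_{Y'}:=\sup\{\int|gh|\,d\mu:\ \|h\|_Y\le1\}$. The Lorentz--Luxemburg
theorem \cite[Theorem 3.6]{ln24} states that, for every measurable $h$,
\begin{equation}\label{ll}
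\|h\|_Y=\sup\left\{\int|h|g\,d\mu:\ g\ge0,\ \|g\|_{Y'}\le1\right\}.
\end{equation}

\begin{definition}
Put $\|g\|_{WX}:=\sup_{\lambda>0}\lambda\|\one_{\{|g|>\lambda\}}\|_X$. The spaces
$H_X(\cx)$ and $WH_X(\cx)$ consist of the distributions $f$ for which
$\|f\|_{H_X}:=\|f^*\|_X$, respectively $\|f\|_{WH_X}:=\|f^*\|_{WX}$, is finite.
\end{definition}

As usual, $f^*$ is treated here as a measurable function. This is harmless, because
it is pointwise comparable to one \cite[Section 4.2]{hhllyy}.

\section{Two Assumptions}\label{s3}

The following hypotheses are those of \cite[Assumptions 4.1 and 4.2]{syy}.

\begin{assumption}\label{a1}
There is a $p_->0$ such that, for each $t\in(0,p_-)$ and $s\in(1,\infty)$, all
sequences of measurable functions satisfy
$$\Big\|\Big[\sum_j(\cm g_j)^s\Big]^{1/s}\Big\|_{X^{1/t}}
\le C_{t,s}\Big\|\Big[\sum_j|g_j|^s\Big]^{1/s}\Big\|_{X^{1/t}}.$$
\end{assumption}

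\begin{assumption}\label{a2}
There are $0<s_0<p_0<\infty$ such that $Y:=X^{1/s_0}$ is a ball Banach function
space and $\cm$ is bounded on $(Y')^{1/v}$, where $v:=(p_0/s_0)'$. In other words,
$\|[\cm(|g|^v)]^{1/v}\|_{Y'}\ls\|g\|_{Y'}$.
\end{assumption}

As observed in \cite[Proposition 4.8(ii)]{syy}, Assumption \ref{a1} implies
\begin{equation}\label{inf}
\|\one_\cx\|_X=\infty.
\end{equation}
To see this, take balls $B_0\subset B_1\subset\cdots$ with
$\mu(B_j)\ge2\mu(B_{j-1})$, and let $g_j:=\one_{B_j\setminus B_{j-1}}$. Then
$\sum_jg_j^2\le1$, whereas $\sum_j(\cm g_j)^2=\infty$ on $B_0$, because
$\cm g_j\ge1/2$ there.

\section{Atomic Characterization}\label{s4}

For the rest of the article, $X$ is a ball quasi-Banach function space satisfying
Assumption \ref{a1}, and
\begin{equation}\label{par}
p_->\frac\omega{\omega+\eta},\qquad
\omega\left[\frac1{\min\{1,p_-\}}-1\right]<\beta<\eta,\qquad0<\gamma<\eta.
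\end{equation}
Thus $\sigma:=1+\beta/\omega$ satisfies $\sigma>1$ and $\sigma p_->1$. For each
$i\in\zz$, the index $j$ below runs through an at most countable set $J_i$. This set
may be empty, as it must be in the decomposition of $f=0$.

\begin{definition}
Let $q\in[1,\infty]$. An \emph{$(X,q)$-atom} supported in a ball $B$ is a function
$a$ that vanishes outside $B$ and satisfies $\int a\,d\mu=0$ and
$\|a\|_{L^q}\le\mu(B)^{1/q}\|\one_B\|_X^{-1}$.
\end{definition}

\subsection{Reconstruction}

\begin{theorem}\label{thr}
Let $q\in[1,\infty]$, $c\in(0,1]$, and $A,\widetilde A>0$. If $q<\infty$, suppose
also that Assumption \ref{a2} holds with $s_0<1$ and $p_0<q$. Let $a_{i,j}$ be
$(X,q)$-atoms supported in balls $B_{i,j}$ such that $\sum_j\one_{cB_{i,j}}\le A$
for all $i\in\zz$ and
$$\Lambda:=\sup_{i\in\zz}2^i\Big\|\sum_j\one_{B_{i,j}}\Big\|_X<\infty.$$
Then $f:=\sum_{i,j}\widetilde A2^i\|\one_{B_{i,j}}\|_X\,a_{i,j}$ converges in
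$(\gs)'$, absolutely on each test function, and $\|f\|_{WH_X}\ls\Lambda$.
\end{theorem}

The theorem follows from one estimate for a single level.

\begin{lemma}\label{llev}
Let $X,q,c,A$ be as in Theorem \ref{thr}. Let $b_j=\|\one_{B_j}\|_X\,a_j$, where the
$a_j$ are $(X,q)$-atoms supported in balls $B_j$ with $\sum_j\one_{cB_j}\le A$.
Suppose that $\tau\sigma p_->1$ and, if $q<\infty$, that $\tau s_0<1$ and
$\tau p_0<q$. Then
$$\Big\|\Big(\sum_jb_j^*\Big)^\tau\Big\|_X\ls\Big\|\sum_j\one_{B_j}\Big\|_X=:N.$$
In particular, this holds for all $\tau$ in a neighborhood of $1$.
\end{lemma}

\begin{proof}
Write $B_j=B(z,\rho)$ and $B_j':=2A_0B_j$. If $x\notin B_j'$ and $y\in B_j$, then
$(z,y)$ is admissible for every $(x,r)$. Subtracting from each test function its
value at $z$, and using $\|b_j\|_{L^1}\le\mu(B_j)$ and \eqref{doub}, we obtain
$$b_j^*(x)\le\left[\frac\rho{d(x,z)}\right]^\beta\frac{\mu(B_j)}{V(x,z)}
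\ls\left[\frac{\mu(B_j)}{V(x,z)}\right]^\sigma\ls[\cm\one_{cB_j}(x)]^\sigma.$$
Hence $\sum_jb_j^*\ls U+W$, where
$$U:=\sum_j\one_{B_j'}\cm b_j\quad\text{and}\quad
W:=\sum_j(\cm\one_{cB_j})^\sigma\gtrsim\sum_j\one_{B_j'}.$$
Assumption \ref{a1}, with $s=\sigma$ and $t=1/(\kappa\sigma)$, gives
\begin{equation}\label{W}
\|W^\kappa\|_X\ls\Big\|\Big(\sum_j\one_{cB_j}\Big)^\kappa\Big\|_X\le A^\kappa N
\quad\text{whenever }\kappa\sigma p_->1.
\end{equation}
If $q=\infty$, then $U\ls W$ and we are done.

Let $q<\infty$. The weak type bound $\mu(\{\cm b_j>\lambda\})\ls\lambda^{-q}\mu(B_j)$
and $\tau p_0<q$ give $\int_{B_j'}(\cm b_j)^{\tau p_0}\,d\mu\ls\mu(B_j')$. Take $Y$
and $v$ from Assumption \ref{a2}, and $g\ge0$ with $\|g\|_{Y'}\le1$. By
$\tau s_0<1$ and H\"older's inequality,
\begin{align*}
\int U^{\tau s_0}g\,d\mu
&\le\sum_j\int_{B_j'}(\cm b_j)^{\tau s_0}g\,d\mu
\ls\sum_j\mu(B_j')\left[\frac1{\mu(B_j')}\int_{B_j'}g^v\,d\mu\right]^{1/v}\\
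&\ls\int W\,[\cm(g^v)]^{1/v}\,d\mu\ls\|W\|_Y.
\end{align*}
Now \eqref{ll} and \eqref{W} yield
$\|U^\tau\|_X=\|U^{\tau s_0}\|_Y^{1/s_0}\ls\|W^{1/s_0}\|_X\ls N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}]
Put $b_{i,j}:=\|\one_{B_{i,j}}\|_X\,a_{i,j}$, $F_i:=2^i\sum_jb_{i,j}^*$, and
$F:=\sum_iF_i$. By Lemma \ref{llev}, there are $\tau_0<1<\tau_1$ such that
$$\|F_i\|_{X^\tau}\ls2^{i(1-1/\tau)}\Lambda^{1/\tau}
\quad\text{for }\tau\in\{\tau_0,\tau_1\}.$$
Given $\lambda>0$, we apply Chebyshev's inequality and sum two geometric series by
means of \eqref{ar}:
$$\|\one_{\{F>\lambda\}}\|_X
\ls\lambda^{-\tau_1}\Big\|\sum_{2^i\le\lambda}F_i\Big\|_{X^{\tau_1}}^{\tau_1}
+\lambda^{-\tau_0}\Big\|\sum_{2^i>\lambda}F_i\Big\|_{X^{\tau_0}}^{\tau_0}
\ls\frac\Lambda\lambda.$$
Thus $\|F\|_{WX}\ls\Lambda$, and $F$ is finite almost everywhere. For all $x$, $r$,
and $\phi\in\gs$,
$$\sum_{i,j}2^i|\pr{b_{i,j}}\phi|\le F(x)\|\phi\|_{\cg(x,r,\beta,\gamma)}.$$
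Used at one point with $F(x)<\infty$, this shows that the series converges
absolutely and defines a distribution. Used at every point, it gives
$f^*\le\widetilde AF$.
\end{proof}

\begin{remark}
Theorem \ref{thr} contains \cite[Theorem 5.2 and Remark 5.4]{syy}. The splitting at
height $\lambda$ and the duality argument are familiar; see
\cite{fs86,shyy17,zyyw21,syy}. Lemma \ref{llev} merely arranges them so that one
estimate replaces the four in \cite{syy}.
\end{remark}

\subsection{Decomposition}

\begin{theorem}\label{thd}
There are constants $A,\widetilde A>0$ with the following property. For every
$f\in WH_X(\cx)$, there are $(X,\infty)$-atoms $a_{i,j}$, supported in balls
$B_{i,j}$, such that
$$f=\sum_{i,j}\widetilde A2^i\|\one_{B_{i,j}}\|_X\,a_{i,j}\ \text{ in }(\gs)'
\quad\text{and}\quad
\sum_j\one_{B_{i,j}}\le A\one_{\{f^*>2^i\}}\ \text{ for all }i\in\zz.$$
In particular, $\sup_i2^i\|\sum_j\one_{B_{i,j}}\|_X\le A\|f\|_{WH_X}$.
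\end{theorem}

We first introduce the analogues of conditional expectations and martingale
differences. For a distribution $f$, put
$$f_Q:=\frac{\pr f{s_Q}}{\int s_Q\,d\mu},\qquad
E_kf:=\sum_{Q\in\cd_k}f_Qs_Q,\qquad
\Delta_Qf:=\sum_{R\in\cd_{k(Q)+1}}p(Q,R)f_Rs_R-f_Qs_Q.$$
By \eqref{ref} and \eqref{nest}, the function $\Delta_Qf$ vanishes outside $B_Q$, and
\begin{equation}\label{diff}
\int\Delta_Qf\,d\mu=0,\qquad\sum_{Q\in\cd_k}\Delta_Qf=E_{k+1}f-E_kf.
\end{equation}

\begin{lemma}\label{lexp}
For every distribution $f$, every $\phi\in\cb$, and every $k\in\zz$,
$$\pr f\phi=\pr{E_kf}\phi+\sum_{k(Q)\ge k}\pr{\Delta_Qf}\phi,$$
and the series converges absolutely.
\end{lemma}

\begin{proof}
Since $\pr{f_Qs_Q}\phi=\pr f{\phi_Qs_Q}$, both $E_k$ and $\Delta_Q$ can be moved from
$f$ to $\phi$. In each generation, only finitely many of the functions
$$\Delta_Q\phi=\sum_{R\in\cd_{k(Q)+1}}p(Q,R)(\phi_R-\phi_Q)s_R$$
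are nonzero. Let $n\ge0$ and $Q\in\cd_n$. If $R$ is a child of $Q$, then $\phi_R$ and
$\phi_Q$ are weighted averages of $\phi$ over $B_Q$, so
$|\phi_R-\phi_Q|\le C_\phi\delta^{n\eta}$. Hence, whenever $|\varepsilon_Q|\le1$, the
function $\sum_{Q\in\cd_n}\varepsilon_Q\Delta_Q\phi$ is a combination of the $s_R$,
$R\in\cd_{n+1}$, with coefficients bounded by $C_\phi\delta^{n\eta}$. It vanishes
outside a ball that depends only on $\phi$. By \eqref{hold} with $\alpha=\beta$ and
Lemma \ref{ltest}(i) with $(x,r)=(x_0,1)$,
$$\Big\|\sum_{Q\in\cd_n}\varepsilon_Q\Delta_Q\phi\Big\|_{\cg(\beta,\gamma)}
\le C_\phi'\,\delta^{n(\eta-\beta)}.$$
The right side is summable in $n$. Choosing $\varepsilon_Q$ with
$\varepsilon_Q\pr f{\Delta_Q\phi}=|\pr f{\Delta_Q\phi}|$ gives the absolute
convergence. Choosing $\varepsilon_Q=1$ shows that $E_n\phi$ converges in $\gs$,
necessarily to its pointwise limit $\phi$. Thus $\pr{E_nf}\phi\to\pr f\phi$, and the
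formula follows from \eqref{diff}.
\end{proof}

Now fix $f\in WH_X(\cx)$, and put
$$\Omega_i:=\{f^*>2^i\},\qquad\cu_i:=\{Q:\ 2A_0B_Q\subset\Omega_i\}.$$
The families $\cu_i$ decrease as $i$ grows. From
$\|\one_{\Omega_i}\|_X\le2^{-i}\|f\|_{WH_X}$, \eqref{inf}, and $\|\one_{B_Q}\|_X>0$,
we get
\begin{equation}\label{proper}
\Omega_i\ne\cx\ \text{ for all }i,\qquad\bigcap_i\cu_i=\emptyset.
\end{equation}
We shall use three properties of $\cu_i$, in which $C_0$ is independent of $f$, $i$,
and $T$.
\begin{enumerate}
\item[(a)] If $T\in\cu_i$ and $p(T,Q)>0$, then $Q\in\cu_i$.
\item[(b)] If $T\in\cu_i$ and $x\in B_T$, then $r_T\le d(x,\Omega_i^\complement)$.
\item[(c)] If $T\notin\cu_i$, and $R$ is $T$ or a child of $T$, then $|f_R|\le C_02^i$.
\end{enumerate}
Property (a) follows from \eqref{nest}, and (b) from $B(x,r_T)\subset2A_0B_T$. For (c),
pick $x\in2A_0B_T$ with $f^*(x)\le2^i$. Since $s_R$ vanishes outside $B_T$,
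\eqref{hold}, Lemma \ref{ltest}(i), and \eqref{doub} give
$$\|s_R\|_{\cg(x,r_T,\beta,\gamma)}\ls V_{r_T}(x)\ls\mu(c_1B_R)\le\int s_R\,d\mu,$$
so that $|f_R|\ls f^*(x)$.

For $n\ge k(T)$, the expansion started at $T$ and stopped on entering $\cu_i$ is the
finite sum
$$u^n_{i,T}:=\sum_{Q\notin\cu_i,\ k(Q)<n}p(T,Q)\Delta_Qf.$$
It has integral zero and, by (a), it vanishes if $T\in\cu_i$. The next lemma is the
heart of the proof.

\begin{lemma}\label{lstop}
If $|f_T|\le C_02^i$, then $|f_Ts_T+u^n_{i,T}|\le C_02^is_T$ for all $n\ge k(T)$.
Consequently, $|u^n_{i,T}|\le2C_02^is_T$ for every $T$ and all $n\ge k(T)$.
\end{lemma}

\begin{proof}
We use induction on $n-k(T)$. If $n=k(T)$ or $T\in\cu_i$, then $u^n_{i,T}=0$.
Otherwise, separating the term $Q=T$ and using \eqref{ref} for the others, we find
$$f_Ts_T+u^n_{i,T}=\sum_{R\in\cd_{k(T)+1}}p(T,R)\left(f_Rs_R+u^n_{i,R}\right).$$
By (c), the induction hypothesis applies to every child $R$ of $T$. Hence the right
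side has modulus at most $C_02^i\sum_Rp(T,R)s_R=C_02^is_T$. The last assertion is
trivial if $T\in\cu_i$, and follows from the first and (c) otherwise.
\end{proof}

It remains to choose the starting indices. For $T\in\cu_i$, put
$$w_{i,T}:=\sum_{P\in\cd_{k(T)-1}\setminus\cu_i}p(P,T)\in[0,1],
\qquad\text{and let}\qquad J_i:=\{T\in\cu_i:\ w_{i,T}>0\}.$$
If the $s_Q$ were indicators of dyadic cubes, $J_i$ would be the family of maximal
cubes of $\cu_i$.

\begin{lemma}\label{lmax}
There is a constant $A$, depending only on $\cx$ and the splines, such that, for all
$i$ and $Q$,
$$\sum_{T\in J_i}w_{i,T}\,p(T,Q)=\one_{\cu_i}(Q)\quad\text{and}\quad
\sum_{T\in J_i}\one_{B_T}\le A\one_{\Omega_i}.$$
\end{lemma}

\begin{proof}
For $k\le k(Q)$, let $\pi_k:=\sum_{T\in\cd_k\cap\,\cu_i}p(T,Q)$. By \eqref{ref} and (a),
$$\pi_{k-1}=\sum_{T\in\cd_k\cap\,\cu_i}\ \sum_{P\in\cd_{k-1}\cap\,\cu_i}p(P,T)p(T,Q)
=\pi_k-\sum_{T\in\cd_k\cap\,\cu_i}w_{i,T}\,p(T,Q).$$
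We have $\pi_{k(Q)}=\one_{\cu_i}(Q)$. Also, $\pi_k=0$ for all sufficiently negative
$k$, by (b) with $x=z_Q$ and \eqref{proper}. Summing over $k$ gives the identity.

Let $x\in B_T$ with $T\in J_i$. Then $x\in\Omega_i$, and $T$ is a child of some
$P\notin\cu_i$. The ball $2A_0B_P$ meets $\Omega_i^\complement$ and, by \eqref{nest},
contains $x$. Together with (b), this gives
$$r_T\le d(x,\Omega_i^\complement)\le4A_0^2\delta^{-1}r_T.$$
So only boundedly many generations contribute at $x$, and each has bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thd}]
Put $\widetilde A:=4C_0$, and let $T\in J_i$. By Lemma \ref{lstop}, the functions
$u^n_{i+1,T}$ lie in
$$\left\{u\in L^2(\cx):\ |u|\le\widetilde A2^is_T,\ \int u\,d\mu=0\right\}.$$
This set is bounded, closed, and convex, so it contains the weak limit $u$ of a
subsequence. Let $h_{i,T}:=w_{i,T}u$. Then
$a_{i,T}:=h_{i,T}/(\widetilde A2^i\|\one_{B_T}\|_X)$ is an $(X,\infty)$-atom supported
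in $B_{i,T}:=B_T$ and, by the absolute convergence in Lemma \ref{lexp},
\begin{equation}\label{atom}
\pr{h_{i,T}}\phi=w_{i,T}\sum_{Q\notin\cu_{i+1}}p(T,Q)\pr{\Delta_Qf}\phi,
\qquad\phi\in\cb.
\end{equation}
Lemma \ref{lmax} gives the required bound on the overlap. Hence, by Theorem \ref{thr}
with $q=\infty$, the series $\sum_i\sum_{T\in J_i}h_{i,T}$ converges to a
distribution. By Lemma \ref{ltest}(ii), it suffices to show that this distribution
agrees with $f$ at each $\phi\in\cb$.

Fix $\phi\in\cb$ and $m\in\zz$. By (b) and \eqref{proper}, there is a $k\in\zz$ such
that $\phi$ vanishes on $B_Q$ for all $Q\in\cu_m$ with $k(Q)\le k$. Thus
$\sum_{Q\in\cu_m}|\pr{\Delta_Qf}\phi|<\infty$ by Lemma \ref{lexp}. We may therefore sum
\eqref{atom} in any order, and Lemma \ref{lmax} and \eqref{proper} give
$$\sum_{i\ge m}\sum_{T\in J_i}\pr{h_{i,T}}\phi
=\sum_{i\ge m}\ \sum_{Q\in\cu_i\setminus\cu_{i+1}}\pr{\Delta_Qf}\phi
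=\sum_{Q\in\cu_m}\pr{\Delta_Qf}\phi.$$
Subtract this from the formula of Lemma \ref{lexp}, and use
$\sum_{T\in\cd_k}p(T,Q)=1$ for $k(Q)\ge k$:
\begin{align*}
\pr f\phi-\sum_{i\ge m}\sum_{T\in J_i}\pr{h_{i,T}}\phi
&=\pr{E_kf}\phi+\sum_{Q\notin\cu_m,\ k(Q)\ge k}\pr{\Delta_Qf}\phi\\
&=\lim_{n\to\infty}\sum_{T\in\cd_k}\pr{f_Ts_T+u^n_{m,T}}\phi.
\end{align*}
The terms with $T\in\cu_m$ vanish, by the choice of $k$. By (c) and Lemma \ref{lstop},
the sum of the others has modulus at most
$$C_02^m\sum_{T\in\cd_k}\int s_T|\phi|\,d\mu=C_02^m\|\phi\|_{L^1}.$$
Letting $m\to-\infty$ proves the theorem.
\end{proof}

\begin{remark}
(i) Theorem \ref{thd} contains \cite[Theorem 5.5]{syy}. The lower bound imposed on
$\gamma$ in \cite{syy} is not needed in either direction, and $A$ and $\widetilde A$
do not depend on $X$.

(ii) The martingale behind the proof is the following. Given $x\in\cx$, choose
$Q_n=Q\in\cd_n$ with probability $s_Q(x)$, and pass from $Q_{k+1}$ to $Q_k$ with
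probability $p(Q_k,Q_{k+1})$. When $x$ is distributed according to $\mu$, the sequence
$(f_{Q_k})_{k\le n}$ is a martingale, and (c) bounds it one step in advance.
\end{remark}

\section{Real Interpolation}\label{s5}

For $\theta\in(0,1)$, the space $(H_X(\cx),L^\infty(\cx))_{\theta,\infty}$ is defined by
the quasi-norm $\sup_{t>0}t^{-\theta}K(t,f)$, where
$$K(t,f):=\inf\left\{\|f-g\|_{H_X}+t\|g\|_{L^\infty}:\ g\in L^\infty(\cx)\right\}.$$

\begin{theorem}\label{thi}
Under Assumption \ref{a1} and \eqref{par}, for every $\theta\in(0,1)$,
$$(H_X(\cx),L^\infty(\cx))_{\theta,\infty}=WH_{X^{1/(1-\theta)}}(\cx)$$
with equivalent quasi-norms.
\end{theorem}

\begin{proof}
The space $Z:=X^{1/(1-\theta)}$ satisfies Assumption \ref{a1} with $p_-/(1-\theta)$,
and hence with $p_-$. Let $\|f\|_{WH_Z}\le1$. Theorem \ref{thd}, applied to $Z$, gives
$f=\widetilde A\sum_{i,j}2^ib_{i,j}$, where $|b_{i,j}|\le\one_{B_{i,j}}$,
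$\int b_{i,j}\,d\mu=0$, and
$$\sum_j\one_{B_{i,j}}\le A\one_{\Omega_i},\qquad
\|\one_{\Omega_i}\|_X=\|\one_{\Omega_i}\|_Z^{1/(1-\theta)}\le2^{-i/(1-\theta)}.$$
Given $t>0$, choose $m$ with $2^m\sim t^{\theta-1}$, and let $g$ be the sum of the terms
with $i<m$. Then $t\|g\|_{L^\infty}\ls t2^m\sim t^\theta$. By Lemma \ref{llev} with
$q=\infty$ and $\tau=1$, and by \eqref{ar},
$$\|f-g\|_{H_X}\ls\Big\|\sum_{i\ge m}2^i\sum_jb_{i,j}^*\Big\|_X
\ls2^{-m\theta/(1-\theta)}\sim t^\theta.$$
Thus $K(t,f)\ls t^\theta$.

Conversely, suppose that $K(t,f)<t^\theta$ for all $t>0$. For each $t$, there is then a
$g\in L^\infty(\cx)$ with $\|(f-g)^*\|_X\le t^\theta$ and $g^*\le Ct^{\theta-1}$. Given
$\lambda>0$, choose $t$ with $2Ct^{\theta-1}=\lambda$. Then
$\{f^*>\lambda\}\subset\{(f-g)^*>\lambda/2\}$, and so
$$\lambda\|\one_{\{f^*>\lambda\}}\|_Z\le\lambda\left(2t^\theta/\lambda\right)^{1-\theta}
\sim1.\qedhere$$
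\end{proof}

\begin{remark}
Theorem \ref{thi} is \cite[Theorem 6.2]{syy} with Assumption \ref{a2} removed.
Estimating $K(t,f)$ by cutting a decomposition at one height is the classical method of
\cite{frs74}.
\end{remark}

\end{document}
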